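\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\fR}{\mathfrak R}
\newcommand{\kh}{k[[h]]}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\head}[1]{\par\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\para}[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Braidings of formal Poisson groups]{Braidings of formal Poisson groups:\\ a short proof of the Gavarini--Halbout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,R)$ be a quasitriangular quantized enveloping algebra and $H'$ its Drinfeld subalgebra. Gavarini and Halbout proved that conjugation by $R$ preserves the completed tensor square of $H'$, and deduced a braiding of the dual formal Poisson group. We give a proof that needs no $h$-adic induction, binomial identity or Lie series. Membership in the tensor square means that all iterated coproducts lie in the tensor powers of $\kh+hH$, and each $R_{ij}$ normalizes these tensor powers. The proof applies to every topologically free quasitriangular Hopf algebra with $R\equiv1 \bmod h$.
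\end{abstract}

\maketitle

\head{Introduction}

Let $\g$ be a Lie bialgebra over a field $k$ of characteristic zero, and let $H$ be a quantization of $U(\g)$. Drinfeld [D] singles out a subalgebra $H'\subseteq H$ which quantizes the algebra $F[[\g^*]]$ of functions on the dual formal Poisson group. It is defined by the conditions $\delta_n(x)\in h^nH^{\otimes n}$, where $\delta_n$ is an alternating sum of iterated coproducts. When $\g$ is quasitriangular, one can choose $H$ with a universal $R$-matrix $R$ [EK]. In general $R$ lies outside the completed tensor square $H'\bo H'$. The theorem of Gavarini and Halbout [GH1] says that $R$ nevertheless normalizes it, so that $H'$ and $F[[\g^*]]$ are braided. The finite and affine Kac--Moody cases are treated in [Re], [G1], [G2]. For finite-dimensional $\g$, the resulting braiding agrees with the geometric one of Weinstein and Xu [WX], by [EGH].

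We know of two earlier proofs. The original one expands $\delta_n(RaR^{-1})$ in powers of $h$, sorts the terms by the tensor factors they involve, and cancels those of order less than $n$ by binomial identities. Enriquez and Halbout [EH], working with finite-dimensional $\g$, first show that $h\log R\in H'\bo H'$. They do this through a combinatorial valuation estimate for alternating sums of Campbell--Baker--Hausdorff series in a universal Lie algebra. They then exponentiate the associated derivation, using the structure theory of $H'$.

Our proof avoids estimating any alternating sum. We replace the conditions on $\delta_n$ by the equivalent condition that the iterated coproducts lie in the modules
$$L_n=(\kh\cdot 1+hH)^{\otimes n}\subseteq H^{\otimes n}.$$
Unlike the $\delta_n$, the iterated coproducts are algebra morphisms, and they send $R$ to products of elements $R_{ij}$. It is therefore enough to see that a single $R_{ij}$ normalizes $L_n$, and this uses only $R\equiv1\bmod h$.

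Several ingredients have antecedents. Both earlier proofs use the standard factorization of the iterated coproducts of $R$. Both also use the observation that reaching a new tensor factor by a commutator costs a power of $h$ ([GH1], Lemme 3.5; [EH], \S1). Our membership criterion is close to the description of $H'$ by duality in [G3], Proposition 2.2. What we add is the stability of $L_n$, which allows the factors $R_{ij}$ to be treated one at a time.

Section 1 fixes the definitions and Section 2 states the results. Section 3 contains the proof, and ends by recovering the theorem of [EH] on $h\log R$ in a few lines. Section 4 verifies, for an arbitrary Hopf algebra $H$, the standard facts about $H'$ and its tensor square on which the earlier proofs also rely. These facts do not involve $R$.

\head{\S\,1. Definitions and background}

\para{1.1 Classical objects.}
Throughout, $k$ is a field of characteristic zero. A Lie bialgebra $\g$ is \emph{quasitriangular} if it is equipped with a solution $r\in\g\otimes\g$ of the classical Yang--Baxter equation such that its cobracket is $x\mapsto[x\otimes1+1\otimes x,r]$. We write $\g^*$ for the dual Lie bialgebra and $F[[\g^*]]=U(\g^*)^*$ for the Poisson Hopf algebra of functions on its formal group. In infinite dimension, duals and tensor products are topological, as in [GH1].

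\para{1.2 Braidings and $R$-matrices.}
Let $H$ be a Hopf algebra, possibly topological, and let $\sigma$ be the flip of $H\otimes H$. A \emph{braiding} of $H$ ([Re], [GH1]) is an algebra automorphism $\fR\neq\sigma$ of $H\otimes H$ such that
\begin{equation}\tag{1.1}
\begin{gathered}
\fR\circ\Delta=\Delta^{\mathrm{op}},\\
(\Delta\otimes\Id)\circ\fR=\fR_{13}\fR_{23}\circ(\Delta\otimes\Id),\qquad
(\Id\otimes\Delta)\circ\fR=\fR_{13}\fR_{12}\circ(\Id\otimes\Delta).
\end{gathered}
\end{equation}
We waive the condition $\fR\ne\sigma$ when $H$ is the ground ring, since there is then only one automorphism. In all other cases that condition follows from
\begin{equation}\tag{1.2}
(\Id\otimes\epsilon)\circ\fR=\Id\otimes\epsilon,
\end{equation}
as one sees by evaluating at $x\otimes1$ with $x$ not a scalar. A braiding of a Poisson Hopf algebra must also preserve the Poisson bracket.

The Hopf algebra $H$ is \emph{quasitriangular} if it is equipped with an invertible $R\in H\otimes H$ such that
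\begin{equation}\tag{1.3}
R\,\Delta(x)\,R^{-1}=\Delta^{\mathrm{op}}(x),\qquad
(\Delta\otimes\Id)(R)=R_{13}R_{23},\qquad
(\Id\otimes\Delta)(R)=R_{13}R_{12}.
\end{equation}
Applying the counit to the last two identities gives $(\epsilon\otimes\Id)(R)=(\Id\otimes\epsilon)(R)=1$. Thus $\Ad(R)\colon a\mapsto RaR^{-1}$ satisfies (1.1) and (1.2).

\para{1.3 Quantum objects.}
Let $\mathcal A$ be the category of topologically free $\kh$-modules, with the $h$-adically completed tensor product $\otimes$. A \emph{quantization} of $\g$ is a Hopf algebra $H$ in $\mathcal A$ with $H/hH\cong U(\g)$ as co-Poisson Hopf algebras. Such an $H$ is called a quantized universal enveloping algebra (QUEA).

\begin{stmt}{Theorem 1.4 \textup{([EK])}}
Every quasitriangular Lie bialgebra $(\g,r)$ has a quasitriangular quantization $(H,R)$ with $R\equiv 1+hr \bmod h^2$.
\end{stmt}

\para{1.5 Drinfeld's subalgebra.}
Let $H$ be a Hopf algebra in $\mathcal A$. Let $\Delta^n\colon H\to H^{\otimes n}$ be the iterated coproducts, with $\Delta^0=\epsilon$ and $\Delta^1=\Id$. Put $\pi(x)=x-\epsilon(x)1$ and
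$$\delta_n=\pi^{\otimes n}\circ\Delta^n,\qquad
H'=\{\,x\in H\mid \delta_n(x)\in h^nH^{\otimes n}\text{ for all }n\ge0\,\}.$$
Expanding $\pi^{\otimes n}$ gives the usual alternating sum for $\delta_n$. The form above is credited to E.~M\"uller in [KT].

As in [GH1], the topology on $H'$ is the one induced from $H$. Its completed tensor square $H'\bo H'$ is the closure in $H\otimes H$ of the span of the $x\otimes y$ with $x,y\in H'$. Higher tensor powers are defined in the same way.

\begin{stmt}{Proposition 1.6}
Let $H$ be a Hopf algebra in $\mathcal A$.

\textup{(a)} An element $a\in H\otimes H$ lies in $H'\bo H'$ if and only if
$$(\delta_p\otimes\delta_q)(a)\in h^{p+q}H^{\otimes(p+q)}\quad\text{for all }p,q\ge0.$$

\textup{(b)} $H'$ is a topological Hopf subalgebra of $H$, and $H'\bo H'=(H\otimes H)'$.
\end{stmt}

For QUEAs this is well known ([EH], \S2.a; [G3]). The equality in (b) is part of the set-up of [GH1], \S3. We give a proof for arbitrary $H$ in \S4.

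\begin{stmt}{Theorem 1.7 \textup{([D], \S7)}}
If $H$ is a quantization of $\g$, then $H'$ is a quantization of $F[[\g^*]]$. That is, reduction modulo $h$ identifies the topological Hopf algebra $H'$ and its completed tensor powers with $F[[\g^*]]$ and its completed tensor powers, the Poisson bracket being induced by $h^{-1}[\ ,\ ]$.
\end{stmt}

A detailed proof in finite dimension is in [G3], whose \S3.9 discusses infinite dimension. As in [GH1], Theorems 1.4 and 1.7 serve only to pass to the classical limit.

\head{\S\,2. The main results}

The following is Th\'eor\`eme 2.1 of [GH1]. We prove it in \S3.

\begin{stmt}{Theorem 2.1}
Let $(H,R)$ be a quasitriangular Hopf algebra in $\mathcal A$ with $R\equiv1\bmod h$, for instance any quasitriangular QUEA. Then $\Ad(R)$ restricts to an automorphism of $H'\bo H'$, and this restriction is a braiding of $H'$.
\end{stmt}

The congruence $R\equiv1\bmod h$ is left implicit in the statement in [GH1], but it is used from the first step of the proof of Proposition 3.4 there. It is automatic for a QUEA. Indeed, by the Poincar\'e--Birkhoff--Witt theorem the units of $U(\g)\otimes U(\g)=U(\g\oplus\g)$ are scalars, and $(\epsilon\otimes\epsilon)(R)=1$. Remark 2.3 shows that it cannot be omitted for general $H$.

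The classical statement, Th\'eor\`eme 2.2 of [GH1], follows by the specialization argument of that paper.

\begin{stmt}{Theorem 2.2}
If $\g$ is a quasitriangular Lie bialgebra, then $F[[\g^*]]$ is a braided Poisson Hopf algebra. It has a braided quantization whose braiding specializes to that of $F[[\g^*]]$.
\end{stmt}

\begin{proof}
Choose $(H,R)$ by Theorem 1.4. Then $H'$ quantizes $F[[\g^*]]$ by Theorem 1.7, and $\Ad(R)$ is a braiding of $H'$ by Theorem 2.1. This braiding and its inverse are continuous and $\kh$-linear. Its reduction modulo $h$ is therefore an automorphism of the completed tensor square of $F[[\g^*]]$, and it still satisfies (1.1) and (1.2). It is a Poisson automorphism because $\Ad(R)$ preserves $h^{-1}[\ ,\ ]$.
\end{proof}

\para{Remark 2.3.}
Grade Sweedler's four-dimensional Hopf algebra by giving degree $0$ to the grouplike generator and degree $1$ to the skew-primitive one. Its Drinfeld double $D$ is then a $\mathbb Z$-graded Hopf algebra. The canonical $R$-matrix of $D$ is $R=R_0+R_1$, with $R_m\in D_m\otimes D_{-m}$ and $R_1\ne0$. Adjoin a primitive element $x$ with $[x,y]=my$ for $y\in D_m$, and put $H=(D\rtimes k[x])[[h]]$. Since $R$ commutes with $\Delta(x)$, the pair $(H,R)$ is quasitriangular. We have $hx\in H'$ and
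$$\Ad(R)(hx\otimes1)=hx\otimes1-hR_1R^{-1}.$$
The counit vanishes on $D_{\pm1}$, so $\delta_1\otimes\delta_1$ sends this element to $-hR_1R^{-1}$, which is not divisible by $h^2$. Hence this $R$, which is not congruent to $1$, does not normalize $H'\bo H'$.

\head{\S\,3. Proof of Theorem 2.1}

For $\Sigma\subseteq\{1,\dots,n\}$, let $j_\Sigma\colon H^{\otimes|\Sigma|}\to H^{\otimes n}$ be the map that inserts $1$ in the positions outside $\Sigma$. Its image is a subalgebra $H_\Sigma$, and $H_\Sigma$ commutes with $H_{\Sigma'}$ when $\Sigma\cap\Sigma'=\emptyset$. Set
$$L_n=\sum_{\Sigma\subseteq\{1,\dots,n\}}h^{|\Sigma|}H_\Sigma .$$
This is the module $(\kh\cdot1+hH)^{\otimes n}$ of the introduction, multiplied out.

\begin{stmt}{Lemma 3.1}
An element $a\in H\otimes H$ lies in $H'\bo H'$ if and only if $(\Delta^p\otimes\Delta^q)(a)\in L_{p+q}$ for all $p,q\ge0$.
\end{stmt}

\begin{proof}
We use Proposition 1.6(a), and put $n=p+q$. Writing $\Id=\pi+\epsilon(\cdot)1$ in each of the $n$ factors and using the counit axiom, we get
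$$(\Delta^p\otimes\Delta^q)(a)=\sum_{\Sigma\subseteq\{1,\dots,n\}}j_\Sigma\big((\delta_s\otimes\delta_t)(a)\big),$$
where $s=|\Sigma\cap\{1,\dots,p\}|$ and $t=|\Sigma|-s$. If $a\in H'\bo H'$, the term indexed by $\Sigma$ lies in $h^{|\Sigma|}H_\Sigma$, so the sum lies in $L_n$.

Conversely, $\pi(1)=0$, so $\pi^{\otimes n}$ kills $H_\Sigma$ unless $\Sigma=\{1,\dots,n\}$. Hence it maps $L_n$ into $h^nH^{\otimes n}$. It also maps $(\Delta^p\otimes\Delta^q)(a)$ to $(\delta_p\otimes\delta_q)(a)$.
\end{proof}

\begin{stmt}{Lemma 3.2}
If $T\in 1+hH_{\{i,j\}}$, then $TL_nT^{-1}=L_n$.
\end{stmt}

\begin{proof}
The inverse of $T$ also lies in $1+hH_{\{i,j\}}$, so it suffices to prove $TL_nT^{-1}\subseteq L_n$. Let $x\in h^{|\Sigma|}H_\Sigma$. If $\Sigma$ is disjoint from $\{i,j\}$, then $TxT^{-1}=x$. Otherwise $\Sigma\cup\{i,j\}$ has at most $|\Sigma|+1$ elements, and
\[TxT^{-1}-x=[T-1,x]\,T^{-1}\in h^{|\Sigma|+1}H_{\Sigma\cup\{i,j\}}\subseteq L_n.\qedhere\]
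\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Iterating the last two identities of (1.3) gives
\begin{equation}\tag{3.1}
P:=(\Delta^p\otimes\Delta^q)(R)=\prod_{i=1}^{p}\big(R_{i,p+q}\cdots R_{i,p+1}\big),
\end{equation}
where the product is $1$ if $pq=0$. Each factor $R_{ij}$ lies in $1+hH_{\{i,j\}}$, so $P$ normalizes $L_{p+q}$ by Lemma 3.2. For $a\in H'\bo H'$, Lemma 3.1 now gives
$$(\Delta^p\otimes\Delta^q)(R^{\pm1}aR^{\mp1})=P^{\pm1}\,(\Delta^p\otimes\Delta^q)(a)\,P^{\mp1}\in L_{p+q}$$
for all $p,q$. By the same lemma, $R^{\pm1}aR^{\mp1}\in H'\bo H'$. Thus $\Ad(R)$ restricts to an automorphism of $H'\bo H'$. The identities (1.1) and (1.2) hold on $H\otimes H$, so they hold for the restriction.
\end{proof}

\para{Remark 3.3.}
The same modules give the theorem of Enriquez and Halbout [EH] that $h\log R\in H'\bo H'$, for every $(H,R)$ as in Theorem 2.1. Let $n=p+q$ with $p,q\ge1$. If $\Sigma$ and $\Sigma'$ are disjoint, then $[H_\Sigma,H_{\Sigma'}]=0$. Otherwise $|\Sigma|+|\Sigma'|\ge|\Sigma\cup\Sigma'|+1$. Hence $[L_n,L_n]\subseteq hL_n$, and
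$$N=\{\,x\in hH^{\otimes n}\mid hx\in L_n\,\}$$
is a Lie algebra. It is closed, because it contains $h^nH^{\otimes n}$, and it contains every $\log R_{ij}$. By (3.1) and the Campbell--Baker--Hausdorff formula, $\log P\in N$. So $(\Delta^p\otimes\Delta^q)(h\log R)=h\log P$ lies in $L_n$. For $pq=0$ this element is zero, and Lemma 3.1 concludes.

\head{\S\,4. Proof of Proposition 1.6}

(a) The conditions in (a) define a closed submodule containing $x\otimes y$ for all $x,y\in H'$, so they are necessary. For the converse we use the convention $h^\infty=0$ and make two observations.

First, $x=\delta_0(x)1+\delta_1(x)$ for every $x\in H$, and the modules $H^{\otimes p}$ are torsion-free. Hence, for $m\in\mathbb N\cup\{\infty\}$,
\begin{equation}\tag{4.1}
\delta_p(x)\in h^{p+m}H^{\otimes p}\ \text{ for all }p\quad\Longrightarrow\quad x\in h^mH'.
\end{equation}

Second, $H$ has a topological basis adapted to $H'$. Let $V_d$ be the image in $H/hH$ of $\{x\in H\mid h^dx\in H'\}$, so that $V_0\subseteq V_1\subseteq\cdots$. Choose a basis $(\bar e_i)$ of $H/hH$ and numbers $d_i\in\mathbb N\cup\{\infty\}$ such that, for each $d\in\mathbb N$, the $\bar e_i$ with $d_i\le d$ form a basis of $V_d$. Lift each $\bar e_i$ to $e_i\in H$ with $h^{d_i}e_i\in H'$. Then $(e_i)$ is a topological basis of $H$, and
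\begin{equation}\tag{4.2}
\textstyle\sum_i c_ie_i\in H'\quad\Longrightarrow\quad c_i\in h^{d_i}\kh\ \text{ for all }i.
\end{equation}
Indeed, if $x\in H'\cap h^dH$, the class of $h^{-d}x$ lies in $V_d$. Subtracting from $x$ a $k$-linear combination of the $h^de_i$ with $d_i\le d$ therefore leaves an element of $H'\cap h^{d+1}H$. Repeating this for $d=0,1,2,\dots$ proves (4.2).

Now let $a$ satisfy the conditions in (a), and write $a=\sum_ie_i\otimes a_i$ with $a_i\to0$ in $H$. Fix $q$ and a $\kh$-linear form $f$ on $H^{\otimes q}$. The element
$$x=\big(\Id\otimes(f\circ\delta_q)\big)(a)=\textstyle\sum_if(\delta_q(a_i))\,e_i$$
satisfies $\delta_p(x)\in h^{p+q}H^{\otimes p}$ for all $p$. By (4.1), $x\in h^qH'$, and by (4.2), $f(\delta_q(a_i))\in h^{q+d_i}\kh$. Letting $f$ run through the coordinate forms of a topological basis, we get $\delta_q(a_i)\in h^{q+d_i}H^{\otimes q}$ for all $q$. By (4.1) again, $a_i=h^{d_i}b_i$ with $b_i\in H'$. Therefore $a=\sum_ih^{d_i}e_i\otimes b_i$ lies in $H'\bo H'$.

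\smallskip
(b) The submodule $H'$ is closed by its definition. The argument of Lemma 3.1, with one tensor factor, shows that $x\in H'$ if and only if $\Delta^n(x)\in L_n$ for all $n$. Each $L_n$ is a unital subalgebra, since $H_\Sigma H_{\Sigma'}\subseteq H_{\Sigma\cup\Sigma'}$. Hence so is $H'$. The antipode $S$ preserves $H'$, because $\delta_n\circ S$ is $S^{\otimes n}\circ\delta_n$ with the factors reversed. The identity $(\delta_p\otimes\delta_q)\circ\Delta=\delta_{p+q}$ and (a) give $\Delta(H')\subseteq H'\bo H'$.

Applied to the Hopf algebra $H\otimes H$, this shows that $(H\otimes H)'$ is a closed subalgebra. It contains $H'\otimes1$ and $1\otimes H'$, hence also $H'\bo H'$. Conversely, let $a\in(H\otimes H)'$, so that $\delta_{p+q}(a)\in h^{p+q}(H\otimes H)^{\otimes(p+q)}$. Applying $\Id\otimes\epsilon$ to the first $p$ factors of this element and $\epsilon\otimes\Id$ to the last $q$ gives $(\delta_p\otimes\delta_q)(a)$. So $a\in H'\bo H'$ by (a). \qed

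\end{document}
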